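\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[An elementary proof of base-field dependence]
{Base-field dependence in the Hurwitz problem has an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11E25; Secondary 11E04, 15A63, 15A66}
\keywords{Hurwitz problem; sum-of-squares formulae; quaternions; formally real fields}


\begin{abstract}
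We give a short, self-contained proof of the theorem of Zhang and Zhu that a sum-of-squares formula of type $[12,12,18]$ exists when $-1$ is a square in the base field, and does not exist when the field is formally real. Existence follows by expanding one quaternion norm. Nonexistence, previously deduced from a topological theorem of Yiu, is proved by linear algebra.
\end{abstract}

\maketitle

\section{Introduction}

Lower bounds for real compositions of sums of squares usually come from topology, and constructions usually come from tables of signs. Both appear in the recent disproof of Shapiro's field-independence conjecture by Zhang and Zhu~\cite{ZhangZhu}. This paper proves their theorem without either.

\subsection{Sum-of-squares formulae}

A triple $[r,s,n]$ is \emph{admissible} over a field $F$ of characteristic different from $2$ if there are bilinear forms $z_1,\ldots,z_n$ in $x$ and $y$, with coefficients in $F$, such that
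\[
 (x_1^2+\cdots+x_r^2)(y_1^2+\cdots+y_s^2)=z_1^2+\cdots+z_n^2
\]
as polynomials. Such an identity is a \emph{formula of type} $[r,s,n]$. The search for admissible triples began with Hurwitz~\cite{Hurwitz}, and the standard reference is Shapiro's monograph~\cite{ShapiroBook}.

\subsection{Dependence on the base field}

Shapiro~\cite[Conjecture~3.8]{ShapiroSurvey} conjectured that all such fields have the same admissible triples. In line with this, Dugger and Isaksen~\cite{DuggerIsaksen} extended the Hopf condition from $\R$ to all of them. The conjecture is nevertheless false.

\begin{theorem}[Zhang--Zhu~\cite{ZhangZhu}]\label{thm:main}
Let $F$ be a field of characteristic different from $2$. If $-1$ is a square in $F$, then $[12,12,18]$ is admissible over $F$. If $F$ is formally real, then it is not. Thus a formula of this type exists over $\Q(i)$ and $\C$, and none exists over $\Q$ or $\R$.
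\end{theorem}

\begin{proof}
The two assertions follow from Lemmas~\ref{lem:existence} and~\ref{lem:nonexistence}.
\end{proof}

\subsection{Relation to earlier work}

For existence, Zhang and Zhu display a $12\times12$ array of vectors and check its coefficient equations block by block, using six quaternionic sign templates and a twisting automorphism. Up to the signs and order of the variables and forms, identity~\eqref{eq:identity} below is their formula. What we add is a choice of coordinates in which all pairs of blocks behave alike, so that a single expansion verifies it.

For nonexistence, they quote Yiu's theorem that no real formula has type $[12,12,20]$ \cite[Theorem~8.2]{Yiu}, which rests on the algebraic topology of quadratic maps between spheres. They then pass to formally real fields by Tarski's principle. We use neither result: beyond linear algebra, we need only that a formally real field has a real closure. Our argument excludes $[12,12,n]$ for $n\leqslant19$. This is one short of Yiu's bound and one more than Theorem~\ref{thm:main} requires.

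The first half of that argument uses known ideas. The operators $L_u$ of Section~\ref{sec:operators} are a version of the hidden maps of Lam~\cite{Lam} and Yiu~\cite{Yiu}, taken at a point of maximal rank; see also \cite[Ch.~15]{ShapiroBook}. Lemma~\ref{lem:rank} goes back to Flanders~\cite{Flanders}, and it is applied to flat bilinear forms by Moore~\cite{Moore} and by Zhang and Zhu~\cite[\S3.2]{ZhangZhuIntercalate}. Lemma~\ref{lem:hurwitz} is part of the classical theory of the Hurwitz matrix equations. The step that replaces topology, and that appears to be new, is the count of $27$ linear equations in $28$ unknowns in Section~\ref{sec:nonexistence}.

\subsection{Organisation}

Section~\ref{sec:preliminaries} proves the two standard lemmas. Section~\ref{sec:type} gives the formula and then the obstruction.

\section{Two lemmas from linear algebra}\label{sec:preliminaries}

In this section the field is real closed, vector spaces are finite-dimensional, and inner products are positive definite. A star denotes the adjoint.

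\begin{lemma}\label{lem:rank}
If $D$ has maximal rank in a linear space $\mathcal D$ of linear maps, then $D'(\ker D)\subseteq\im D$ for every $D'\in\mathcal D$.
\end{lemma}

\begin{proof}
Let $Dt_1,\ldots,Dt_m$ be a basis of $\im D$, and suppose that $Dt=0$ and $D't\notin\im D$. The vectors
\[
 (D+\lambda D')t_1,\ \ldots,\ (D+\lambda D')t_m,\ D't
\]
are independent for $\lambda=0$, and hence for all but finitely many $\lambda$. For $\lambda\ne0$ the last one equals $(D+\lambda D')(t/\lambda)$. So some $D+\lambda D'$ has rank greater than $m$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:hurwitz}
Let $k\geqslant5$, and let $L_1=I,L_2,\ldots,L_k$ be operators on an $m$-dimensional inner product space with $L_i^*L_j+L_j^*L_i=2\delta_{ij}I$. Then $4$ divides $m$. Moreover, for every skew-symmetric matrix $(c_{ij})$, the operator $\Omega=\sum_{i,j}c_{ij}L_i^*L_j$ satisfies
\[
 \tr(\Omega^*\Omega)=2m\sum_{i,j}c_{ij}^2 .
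\]
\end{lemma}

\begin{proof}
The operators $L_2,\ldots,L_k$ are skew-adjoint, anticommute, and square to $-I$. Thus $L_2$ and $L_3$ make the space a module over the quaternion division algebra, and $4\mid m$.

A product of $d$ distinct operators among $L_2,\ldots,L_k$, with $1\leqslant d\leqslant4$, anticommutes with one of $L_2,\ldots,L_k$: take a factor if $d$ is even, and a non-factor if $d$ is odd. Such a product therefore has trace zero. Hence the isometries $L_i^*L_j$, $i<j$, are pairwise orthogonal for the form $\tr(A^*B)$, and each has squared length $m$. Since $\Omega=2\sum_{i<j}c_{ij}L_i^*L_j$, the formula follows.
\end{proof}

\section{The type $[12,12,18]$}\label{sec:type}

\subsection{A quaternionic identity}\label{sec:identity}

We group each set of twelve variables into three real quaternions, and write $\ip pq=\operatorname{Re}(p\bar q)$ for the Euclidean inner product on $\HH$.

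\begin{lemma}\label{lem:existence}
For $x,y\in\HH^3$, write $\bar y_ix_i=a_i+p_i$ with $a_i$ real and $p_i$ purely imaginary. Then
\begin{equation}\label{eq:identity}
\begin{split}
 |x|^2|y|^2={}&\sum_{i<j}|x_i\bar y_j+y_i\bar x_j|^2+|p_1+p_2+p_3|^2\\
 &+(a_1+a_2-a_3)^2+(a_1-a_2)^2-(a_1+a_2)^2 .
\end{split}
\end{equation}
Consequently $[12,12,18]$ is admissible whenever $-1$ is a square in $F$.
\end{lemma}

\begin{proof}
The real part of a product is invariant under cyclic permutation, so
\[
 \ip{x_i\bar y_j}{y_i\bar x_j}
 =\operatorname{Re}(\bar y_ix_i\,\bar y_jx_j)
 =a_ia_j-\ip{p_i}{p_j}.
\]
Also $|x_i|^2|y_i|^2=a_i^2+|p_i|^2$. Expanding the norms therefore gives
\[
 |x|^2|y|^2-\sum_{i<j}|x_i\bar y_j+y_i\bar x_j|^2
 =\sum_i\bigl(a_i^2+|p_i|^2\bigr)-2\sum_{i<j}\bigl(a_ia_j-\ip{p_i}{p_j}\bigr).
\]
The right-hand side is $|p_1+p_2+p_3|^2+(a_1+a_2-a_3)^2-4a_1a_2$, which proves~\eqref{eq:identity}.

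In coordinates, \eqref{eq:identity} has $12+3+2=17$ positive squares and one negative square, each the square of a bilinear form with integer coefficients. It is thus a polynomial identity over $\mathbb Z$, and holds over $F$. Multiplying the last form by $\sqrt{-1}$ gives a sum of $18$ squares.
\end{proof}

\subsection{Operators at a point of maximal rank}\label{sec:operators}

Consider a formula of type $[12,12,n]$ over a real closed field. We view it as a bilinear product $X\times Y\to Z$ of inner product spaces of dimensions $12$, $12$, $n$, with $|xy|=|x||y|$. Polarising in both variables, we have
\begin{equation}\label{eq:polar}
 \ip{xy}{x'y'}+\ip{xy'}{x'y}=2\ip x{x'}\ip y{y'}.
\end{equation}

Choose $a\in X$ and $b\in Y$ so that $T=Xb+aY$ has the largest possible dimension~$m$. We may take $a$ and $b$ non-zero, and then of length $1$. Identify $X$ and $Y$ with subspaces of $Z$ by the isometric embeddings $x\mapsto xb$ and $y\mapsto ay$. Both $a$ and $b$ become the unit vector $e=ab$, and
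\[
 xe=x,\qquad ey=y,\qquad T=X+Y,\qquad 12\leqslant m\leqslant n.
\]
Put $U=X\cap Y$ and $k=\dim U=24-m$. Let $X_0$ and $Y_0$ be the orthogonal complements of $U$ in $X$ and in $Y$. Then $T=X_0\oplus Y$, and the orthogonal complement of $U$ in $T$ is $X_0\oplus Y_0$; these two sums need not be orthogonal. Finally, define an isometry of $U$ by $\bar u=2\ip ue e-u$.

\begin{proposition}\label{prop:operators}
For $u\in U$ we have $u\bar u=|u|^2e$, and the rule
\[
 L_u(x+y)=x\bar u+uy\qquad(x\in X_0,\ y\in Y)
\]
defines an operator on $T$, linear in $u$, with $L_e=I$ and $L_u^*L_u=L_uL_u^*=|u|^2I$. Moreover,
\begin{equation}\label{eq:cross}
 \ip{L_vx}{L_uy}=-\ip{xy}{u\bar v}
 \qquad(x\in X_0,\ y\in Y,\ u,v\in U).
\end{equation}
\end{proposition}

\begin{proof}
By~\eqref{eq:polar},
\[
 \ip{u\bar u}{ee}=2\ip ue\ip{\bar u}e-\ip u{\bar u}=\ip{\bar u}{\bar u}=|u|^2 .
\]
As $|u\bar u|=|u|^2$, the vector $u\bar u-|u|^2e$ has length zero, and so vanishes.

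As $(x',y')$ runs over $X\times Y$, the maps $(x,y)\mapsto xy'+x'y$ form a linear space. The member given by $(e,e)$ has maximal rank, has image $T$, and kills $(u,-u)$. Lemma~\ref{lem:rank} gives $uy'-x'u\in T$ for all $x'$, $y'$ and $u\in U$. Hence $UY$ and $XU$ lie in $T$, and $L_u$ maps $T$ to itself. Clearly $L_u$ is linear in $u$ and $L_e=I$.

Equation~\eqref{eq:cross} is a case of~\eqref{eq:polar}, because $\ip xu=0$. Taking $v=u$ in it, we find
\[
 |L_u(x+y)|^2=|u|^2\bigl(|x|^2+|y|^2-2\ip{xy}e\bigr).
\]
The case $u=e$ shows that the bracket is $|x+y|^2$. Thus $L_u^*L_u=|u|^2I$, and since $L_u$ is an operator on $T$, also $L_uL_u^*=|u|^2I$.
\end{proof}

\subsection{Nonexistence over formally real fields}\label{sec:nonexistence}

\begin{lemma}\label{lem:nonexistence}
If $n\leqslant19$, then $[12,12,n]$ is not admissible over any formally real field.
\end{lemma}

\begin{proof}
Suppose that a formula exists. Extend scalars to a real closure and use the notation of Section~\ref{sec:operators}. Take an orthonormal basis $u_1=e,u_2,\ldots,u_k$ of $U$, and put $L_i=L_{u_i}$. By Proposition~\ref{prop:operators} we have $L_i\bar u_i=e$, so $L_i^*e=\bar u_i$, and polarisation gives
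\begin{equation}\label{eq:hurwitz}
 L_i^*L_j+L_j^*L_i=L_iL_j^*+L_jL_i^*=2\delta_{ij}I .
\end{equation}
Since $m\leqslant19$, we have $k\geqslant5$, and Lemma~\ref{lem:hurwitz} gives $4\mid m$. Therefore
\[
 m\leqslant16,\qquad k\geqslant8,\qquad \dim X_0=\dim Y_0=12-k\leqslant4 .
\]

For a skew-symmetric $k\times k$ matrix $c=(c_{ij})$, set
\[
 \Omega=\sum_{i,j}c_{ij}L_i^*L_j,
 \qquad
 w=\sum_{i,j}c_{ij}\,u_i\bar u_j=\sum_{i,j}c_{ij}L_iL_j^*e .
\]
The operator $\Omega$ is skew-adjoint. The vector $w$ lies in $T$ and is orthogonal to $e$, since $\ip we=\sum_{i,j}c_{ij}\ip{\bar u_j}{\bar u_i}=0$. Hence the conditions
\begin{equation}\label{eq:conditions}
 w=0,\qquad \ip{\Omega X_0}{X_0}=0,\qquad \ip{\Omega Y_0}{Y_0}=0
\end{equation}
amount to at most $15+\binom42+\binom42=27$ homogeneous linear equations in $\binom k2\geqslant28$ unknowns. Fix a solution $c\ne0$. We compute $\Omega$ on $U$ and on its orthogonal complement.

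Two applications of~\eqref{eq:hurwitz} give
\[
 L_i^*L_jL_\ell^*=2\delta_{j\ell}L_i^*-2\delta_{i\ell}L_j^*+L_\ell^*L_iL_j^* .
\]
Apply this to $e$, multiply by $c_{ij}$, and sum over $i$ and $j$. The last term contributes $L_\ell^*w=0$, so
\begin{equation}\label{eq:on-U}
 \Omega\bar u_\ell=4\sum_ic_{i\ell}\,\bar u_i .
\end{equation}
Thus $\Omega$ preserves $U$. Being skew-adjoint, it also preserves the orthogonal complement $X_0\oplus Y_0$. For $x\in X_0$ and $y\in Y_0$, equation~\eqref{eq:cross} gives
\[
 \ip{\Omega x}y=\sum_{i,j}c_{ij}\ip{L_jx}{L_iy}=-\ip{xy}w=0 .
\]
Together with~\eqref{eq:conditions} and skew-adjointness, this shows that $\Omega$ vanishes on $X_0\oplus Y_0$.

The $\bar u_\ell$ form an orthonormal basis of $U$, so \eqref{eq:on-U} now yields
\[
 \tr(\Omega^*\Omega)=16\sum_{i,j}c_{ij}^2 .
\]
By Lemma~\ref{lem:hurwitz}, the same trace equals $2m\sum_{i,j}c_{ij}^2$. Since $c\ne0$, we obtain $m=8$, which contradicts $m\geqslant12$.
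\end{proof}

\begin{thebibliography}{99}

\bibitem{DuggerIsaksen}
D.~Dugger and D.~C. Isaksen,
\emph{The Hopf condition for bilinear forms over arbitrary fields},
Ann. of Math. (2) \textbf{165} (2007), 943--964.

\bibitem{Flanders}
H.~Flanders,
\emph{On spaces of linear transformations with bounded rank},
J. London Math. Soc. \textbf{37} (1962), 10--16.

\bibitem{Hurwitz}
A.~Hurwitz,
\emph{\"Uber die Composition der quadratischen Formen von beliebig vielen Variabeln},
Nachr. Ges. Wiss. G\"ottingen Math.-Phys. Kl. (1898), 309--316.

\bibitem{Lam}
K.~Y. Lam,
\emph{Some new results on composition of quadratic forms},
Invent. Math. \textbf{79} (1985), 467--474.

\bibitem{Moore}
J.~D. Moore,
\emph{Submanifolds of constant positive curvature I},
Duke Math. J. \textbf{44} (1977), 449--484.

\bibitem{ShapiroSurvey}
D.~B. Shapiro,
\emph{Products of sums of squares},
Exposition. Math. \textbf{2} (1984), 235--261.

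\bibitem{ShapiroBook}
D.~B. Shapiro,
\emph{Compositions of Quadratic Forms},
De Gruyter Expositions in Mathematics, vol.~33, Walter de Gruyter, Berlin, 2000.

\bibitem{Yiu}
P.~Y.~H. Yiu,
\emph{Quadratic forms between spheres and the non-existence of sums of squares formulae},
Math. Proc. Cambridge Philos. Soc. \textbf{100} (1986), 493--504.

\bibitem{ZhangZhu}
C.~Zhang and H.~Zhu,
\emph{The Hurwitz sum-of-squares problem depends on the base field},
preprint, arXiv:2605.00590.

\bibitem{ZhangZhuIntercalate}
C.~Zhang and H.~Zhu,
\emph{Intercalate matrices and the Hopf--Stiefel function},
preprint, arXiv:2612.43074.

\end{thebibliography}

\end{document}
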